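# A short proof that bounded subgroups of the Baer–Specker group need not be Menger

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machura and Tsaban showed that none of the four standard boundedness properties of topological groups coincides with the corresponding covering property. We give a short, self-contained proof. Their ZFC example is replaced by an explicit group. Their Rothberger-bounded example is obtained from one recursion and an elementary compactness argument, without scales or product theorems. The hypothesis $\operatorname{cov}(\mathcal M)=\mathfrak b=\mathfrak d$ is weakened to $\operatorname{cov}(\mathcal M)=\mathfrak d$, and further to the statement that every set of reals of size less than $\mathfrak d$ has strong measure zero.

## 1. Introduction

An abelian topological group $G$ has one of the following properties if, for every sequence $(W_n)_{n\in\mathbb N}$ of neighborhoods of $0$, there are finite sets $F_n\subseteq G$ as indicated.

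- *Menger-bounded:* $G=\bigcup_n(F_n+W_n)$.
- *Scheepers-bounded:* every finite subset of $G$ is contained in some $F_n+W_n$.
- *Hurewicz-bounded:* every element of $G$ lies in all but finitely many $F_n+W_n$.
- *Rothberger-bounded:* $G=\bigcup_n(F_n+W_n)$, and each $F_n$ is a singleton.

A space is *Menger* if, from every sequence of open covers, one can select finitely many members of each cover so that the selected sets together cover the space. The Scheepers, Hurewicz and Rothberger covering properties all imply the Menger property.

The main result of Machura and Tsaban [MT], answering questions of Babinkostova, Kočinac and Scheepers [BKS], is that none of the four boundedness properties implies its covering counterpart. It consists of Theorems 8.2 and 8.5 of [MT]. We prove it in the following form.

**Main Theorem.**

**(A)** *There is a subgroup of a $\sigma$-compact subgroup of $\mathbb Z^{\mathbb N}$ that is Hurewicz-bounded but not Menger.*

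**(B)** *Assume $\operatorname{cov}(\mathcal M)=\mathfrak d$. There is a subgroup $G$ of a $\sigma$-compact subgroup of $\mathbb Z^{\mathbb N}$ such that all finite powers of $G$ are Rothberger-bounded and Hurewicz-bounded, but $G$ is not Menger.*

### Previous proofs

The proof of (A) in [MT] builds, by transfinite recursion, a dominating family in $P(\mathbb N)$ that is linearly independent modulo finite sets. It removes the identity from the generated group, applies Hurewicz's characterization of the Menger property by continuous images, and lifts the example from $\mathbb Z_2^{\mathbb N}$ to $\mathbb Z^{\mathbb N}$.

Part (B) is proved in [MT] under $\operatorname{cov}(\mathcal M)=\mathfrak b=\mathfrak d$. The family is now also made a scale. The main ingredient is a theorem of Bartoszyński and Tsaban [BT]: under this hypothesis, a scale together with the finite sets is Rothberger in all finite powers. Its proof uses a compactness lemma in several variables, an induction showing that all powers are Hurewicz, a concentration argument, and a theorem of Tsaban and Weiss [TW]. Further lemmas in [MT] transfer the conclusion to the generated groups.

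The theory of scales has since been simplified and generalized [TZ, T, MTZ]. All proofs of (B) that I know of still pass through a theorem on covering properties of products.

### What is new

Part (A) is proved with an explicit group and explicit covers. Part (B) is proved directly from the definitions, under a strictly weaker hypothesis. None of the results just mentioned is used. The whole proof is in Sections 2 and 3.

The idea is to choose the covers of the powers $G^k$ while building $G$. When one generator $s$ is adjoined to a group $H$, every new $k$-tuple has the form
$$(u_1+z_1s,\dots,u_k+z_ks),\qquad u_i\in H,\ z_i\in\mathbb Z.$$
Keeping this tuple inside a previously chosen open set is an open condition on the single variable $s$, whatever $k$ is. So all powers are handled at once.

The tools are classical. Lemma 1 is the usual diagonal proof that $\mathbb N^{\mathbb N}$ is not Menger, and the group in (A) is an integer version of the ideal $\emptyset\times\mathrm{Fin}$. Lemma 2 is Rothberger's compactness argument (compare [GJS, Theorem 0.11]), in a variant of the compactification of Bartoszyński and Shelah [BS]. Recursions that respect previously chosen covers appear, for example, in [GM].

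Section 4 contains two supplements that are not needed for the Main Theorem.

### Notation

We write $f\le g$ if $f(n)\le g(n)$ for all $n$. The cardinal $\mathfrak d$ is the least size of a cofinal subset of $(\mathbb N^{\mathbb N},\le)$. It is uncountable. Eventual domination gives the same cardinal, as one sees by closing a family under finite modifications.

As in [MT], $\operatorname{cov}(\mathcal M)$ is the least size of a set $Y\subseteq\mathbb N^{\mathbb N}$ for which there is no $g$ satisfying
$$(\forall y\in Y)(\exists n)\quad g(n)=y(n).$$
We use only that such a $g$ exists when $|Y|<\operatorname{cov}(\mathcal M)$. This is also immediate from the Baire category definition, since each $y$ imposes a dense open condition on $g$.

## 2. Proof of (A)

Identify $\mathbb Z^{\mathbb N}$ with the group $A=\mathbb Z^{\mathbb N\times\mathbb N}$ of integer arrays. The open subgroups
$$V_r=\{x\in A: x(n,m)=0\text{ for all }n,m<r\}$$
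have countable index and form a neighborhood base at $0$.

Let $B_j=\{-j,\dots,j\}^{\mathbb N\times\mathbb N}$. The bounded arrays form a $\sigma$-compact subgroup $B=\bigcup_jB_j$.

If $G$ is a subgroup of $B$, then every power $G^k$ is Hurewicz-bounded. Indeed, $(G\cap B_j)^k$ meets only finitely many cosets of each $V_r^k$. So it is covered by finitely many translates of any given neighborhood $W_j$ of $0$ in $G^k$, and the sets $(G\cap B_j)^k$ increase to $G^k$.

Call an array $x$ *row-finite* if, for each $n$, we have $x(n,m)=0$ for all large $m$. For $f:\mathbb N\to\mathbb N\cup\{\infty\}$, define $s_f\in B$ by
$$s_f(n,m)=\begin{cases}1&\text{if }m<f(n),\\0&\text{otherwise.}\end{cases}$$
This array is row-finite when $f\in\mathbb N^{\mathbb N}$.

**Lemma 1.** *Let $G$ be a set of row-finite arrays. Suppose that for every $h\in\mathbb N^{\mathbb N}$, some $x\in G$ satisfies $x(n,m)=1$ whenever $m<h(n)$. Then $G$ is not Menger.*

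*Proof.* For each $n$, the open sets $\{x\in G:x(n,m)=0\}$, $m\in\mathbb N$, cover $G$. A finite selection from the $n$th cover uses only indices $m$ below some $h(n)$. The element $x$ provided for this $h$ lies in none of the selected sets. ∎

Let $R$ be the group of all bounded row-finite arrays. It is a subgroup of $B$ and contains $s_h$ for every $h\in\mathbb N^{\mathbb N}$. So it is Hurewicz-bounded and not Menger. This proves (A). ∎

## 3. Proof of (B)

Let $K$ be the set of nondecreasing functions from $\mathbb N$ to its one-point compactification $\mathbb N\cup\{\infty\}$. It is closed in the product topology, hence compact. The set $Q$ of members of $K$ that take the value $\infty$ is countable. The map $f\mapsto s_f$ from $K$ to $A$ is continuous, because each condition $m<f(n)$ is clopen.

**Lemma 2.** *Let $h\in\mathbb N^{\mathbb N}$. Any family of fewer than $\mathfrak d$ open subsets of $K$, each containing $Q$, has a common element $f\in\mathbb N^{\mathbb N}$ with $f\ge h$.*

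*Proof.* For each $O$ in the family, $K\setminus O$ is a compact subset of $\mathbb N^{\mathbb N}$. Its coordinate projections are finite, so it has an upper bound $b_O\in\mathbb N^{\mathbb N}$. These bounds are too few to be cofinal, so some $g\in\mathbb N^{\mathbb N}$ satisfies $g\not\le b_O$ for all $O$. Take any nondecreasing $f\in\mathbb N^{\mathbb N}$ above both $g$ and $h$. ∎

For $h\in\mathbb N^{\mathbb N}$, an *$h$-set* in $A^k$ is an open set of the form
$$\bigcup_n\bigl(a_n+V_{h(n)}^k\bigr),\qquad a_n\in A^k.$$
Fix a cofinal set $D\subseteq\mathbb N^{\mathbb N}$ of size $\mathfrak d$. A subgroup of $A^k$ that is contained in an $h$-set for every $h\in D$ is Rothberger-bounded. This holds because the $V_r^k$ form a decreasing base at $0$, and each coset that meets the subgroup has a representative in it.

The hypothesis $\operatorname{cov}(\mathcal M)=\mathfrak d$ is used only through the following fact.

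> $(*)$ For all $k$ and $h$, every $X\subseteq A^k$ with $|X|<\mathfrak d$ is contained in an $h$-set.

To see this, list the cosets of $V_{h(n)}^k$ as $C_{n,0},C_{n,1},\dots$, allowing repetitions. For $x\in X$, choose $y_x\in\mathbb N^{\mathbb N}$ with $x\in C_{n,y_x(n)}$ for all $n$. Some $g$ agrees somewhere with each $y_x$, and then $X\subseteq\bigcup_nC_{n,g(n)}$.

**The recursion.** List all pairs $(k,h)$ with $k\ge1$ and $h\in D$ as $(k_\alpha,h_\alpha)$, $\alpha<\mathfrak d$. We choose $h_\alpha$-sets $U_\alpha\subseteq A^{k_\alpha}$ and functions $f_\alpha\in\mathbb N^{\mathbb N}$ with $f_\alpha\ge h_\alpha$, so that the groups
$$H_\alpha=\bigl\langle\{s_q:q\in Q\}\cup\{s_{f_\beta}:\beta<\alpha\}\bigr\rangle\qquad(\alpha\le\mathfrak d)$$
satisfy
$$H_\alpha^{k_\beta}\subseteq U_\beta\quad\text{for all }\beta<\alpha.\tag{1}$$
For $\alpha=0$ this is vacuous. It persists at limit ordinals, since a finite tuple from the union of a chain lies in one member of the chain.

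Suppose that (1) holds for some $\alpha<\mathfrak d$. Since $|H_\alpha|\le|\alpha|+\aleph_0<\mathfrak d$, fact $(*)$ gives an $h_\alpha$-set $U_\alpha\supseteq H_\alpha^{k_\alpha}$.

For each $\beta\le\alpha$, writing $k=k_\beta$, and for all $u\in H_\alpha^k$ and $z\in\mathbb Z^k$, consider the open set
$$\{f\in K:(u_1+z_1s_f,\dots,u_k+z_ks_f)\in U_\beta\}.$$
It contains $Q$: if $f\in Q$, then $s_f\in H_\alpha$, so the tuple belongs to $H_\alpha^k\subseteq U_\beta$.

There are at most $|\alpha|+\aleph_0<\mathfrak d$ such sets. By Lemma 2, some $f_\alpha\in\mathbb N^{\mathbb N}$ with $f_\alpha\ge h_\alpha$ lies in all of them. Since $H_{\alpha+1}=H_\alpha+\mathbb Zs_{f_\alpha}$, this is exactly (1) for $\alpha+1$.

**The group.** Let $G=\langle s_{f_\alpha}:\alpha<\mathfrak d\rangle$. Then $G\subseteq R\subseteq B$, so all finite powers of $G$ are Hurewicz-bounded. Also $G\subseteq H_{\mathfrak d}$, so by (1) each $G^k$ lies in an $h$-set for every $h\in D$. Hence each $G^k$ is Rothberger-bounded. Finally, the $f_\alpha$ are cofinal in $\mathbb N^{\mathbb N}$, so $G$ is not Menger by Lemma 1. This proves (B). ∎

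## 4. Supplements

### A still weaker hypothesis

**Proposition 3.** *The conclusion of (B) holds if every subset of the Cantor space of size less than $\mathfrak d$ has strong measure zero.*

*Proof.* We used $(*)$ only for $X\subseteq B^k$. For $j\ge1$, the compact metrizable space $B_j^k$ is homeomorphic, and hence uniformly homeomorphic, to the Cantor space. So $X\cap B_j^k$ has strong measure zero whenever $|X|<\mathfrak d$.

Partition $\mathbb N$ into infinite sets $N_1,N_2,\dots$. Subsets of $B_j^k$ of sufficiently small diameter lie in a single coset of $V_{h(n)}^k$. We can therefore cover $X\cap B_j^k$ using one such coset for each $n\in N_j$. Together these cosets form an $h$-set containing $X$. ∎

Both weakenings are strict. The Cohen model satisfies $\mathfrak b<\operatorname{cov}(\mathcal M)=\mathfrak d$. In the model of Goldstern, Judah and Shelah [GJS, Theorem 0.16], we have $\operatorname{cov}(\mathcal M)=\aleph_1<\mathfrak d=\aleph_2$, and all sets of reals of size $\aleph_1$ have strong measure zero.

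### Groups that are not Hurewicz-bounded

The same recursion also gives Theorems 7.3 and 7.5 of [MT], which separate the boundedness properties from one another. The first states that there is a Scheepers-bounded subgroup of $\mathbb Z^{\mathbb N}$ that is not Hurewicz-bounded. The second makes it Rothberger-bounded as well, assuming $\operatorname{cov}(\mathcal M)=\mathfrak c$. Weiss [W] showed that, consistently, a Rothberger-bounded subgroup can be neither Hurewicz-bounded nor Menger. The next statement contains all three results.

**Proposition 4.** *There is, in ZFC, a Scheepers-bounded subgroup $G$ of $\mathbb Z^{\mathbb N}$ that is neither Hurewicz-bounded nor Menger. If $\operatorname{cov}(\mathcal M)=\mathfrak d$, it can be chosen with all finite powers Rothberger-bounded.*

*Proof.* For $f\in K$ and $h\in D$, put
$$t_{f,h}(n,m)=\begin{cases}1&\text{if }m<f(n),\\h(n+m)&\text{if }m=f(n),\\0&\text{if }m>f(n).\end{cases}$$
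For fixed $h$ this is continuous in $f$. For $q\in Q$, the difference $t_{q,h}-s_q$ has finite support.

Add the countably many finitely supported arrays to the generators of every $H_\alpha$. Then $t_{q,h}\in H_\alpha$ for all $q\in Q$ and $h\in D$. Hence, under $\operatorname{cov}(\mathcal M)=\mathfrak d$, the recursion works with $t_{f,h_\alpha}$ in place of $s_f$ at stage $\alpha$. It gives a group
$$G=\langle t_{f_\alpha,h_\alpha}:\alpha<\mathfrak d\rangle$$
whose finite powers are all Rothberger-bounded.

In ZFC, allow an $h$-set to use finitely many cosets of $V_{h(n)}^k$ for each $n$. Then $(*)$ needs no hypothesis. Choose $g$ with $g\not\le y_x$ for all $x\in X$, and use the cosets $C_{n,i}$ with $i<g(n)$. The same recursion now makes all finite powers of $G$ Menger-bounded.

In either case, Lemma 1 shows that $G$ is not Menger.

The group $G$ is Scheepers-bounded, by the following standard argument (see [BKS]). Given neighborhoods $W_n$ of $0$ in $G$, choose for each $k\ge1$ finite sets $E_{k,n}\subseteq G^k$ with
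$$G^k=\bigcup_{n\ge k}(E_{k,n}+W_n^k).$$
Let $F_n$ be the finite set of all components of tuples in $E_{1,n},\dots,E_{n,n}$. Then every finite subset of $G$ lies in some $F_n+W_n$.

Finally, let $F_r\subseteq G$, $r\in\mathbb N$, be any finite sets. Choose $\alpha$ such that $h_\alpha(r)>|a(n,m)|$ for all $r$, all $a\in F_r$ and all $n,m\le r$. For each $n$, taking $r=n+f_\alpha(n)$, the array $t_{f_\alpha,h_\alpha}$ has value $h_\alpha(r)$ at $(n,f_\alpha(n))$. So it does not lie in $F_r+V_{r+1}$. This happens for infinitely many $r$, so $G$ is not Hurewicz-bounded. ∎
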